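\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IGr}{\mathsf{IGr}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
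\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Higher cohomology of polyvector fields]{Higher Cohomology of Polyvector Fields on Isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every isotropic Grassmannian $X$ and every $l$, we find the largest $i$ such that a nonzero group $H^i(X,\Lambda^j\CT)$ contributes to Hochschild cohomology in degree at most $l$. As a function of $l$ it is a staircase, and we compute all the groups on its vertical edges. In particular, we find the first Hochschild cohomology group which contains more than polyvector fields, and we describe its additional summands. This sharpens the main theorems of A.~Fonarev and answers one of his questions in the negative.
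\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hochschild cohomology}
We work over an algebraically closed field $\kk$ of characteristic $0$. For a smooth variety $X$ with tangent bundle $\CT$, the Hochschild--Kostant--Rosenberg theorem gives
\[
 \HH^l(X)\simeq\bigoplus_{i+j=l}H^i(X,\Lambda^j\CT).
\]
We call $\HH^l(X)$ \emph{global} if the summands with $i>0$ vanish. In the terminology of Belmans and Smirnov~\cite{BS}, $X$ is \emph{Hochschild global} if this happens for all $l$. We study how far isotropic Grassmannians are from having this property.

\subsection{Isotropic Grassmannians}
Let $V$ be a vector space with a non-degenerate skew-symmetric or symmetric form $\omega$. We refer to these as the \emph{symplectic} and the \emph{orthogonal} case. Let $X$ be the variety $\IGr(k,V)$, respectively $\OGr(k,V)$, of isotropic subspaces of dimension $k\geq1$, and put
\[
 n=\lfloor(\dim V)/2\rfloor,\qquad m=n-k.
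\]
The group $\sfG=\mathsf{Sp}(V)$ or $\mathsf{SO}(V)$ is of type $C_n$, $B_n$, or $D_n$. Throughout the paper $m\geq1$, and $m\geq2$ in type $D$. Among the quotients of $\sfG$ by maximal parabolic subgroups this excludes only the Grassmannians of maximal isotropic subspaces, which are Hochschild global by~\cite{BS}. As in~\cite{F}, we call $X$ \emph{nonspecial} if $k\geq3$ and, in the orthogonal case, $m\geq2$.

We write $V\ir\lambda$ for the irreducible representation of $\sfG$ with highest weight $\lambda$. For a partition $\lambda$ with at most $n$ rows we put $V^{[\lambda]}=V\ir\lambda$, with one exception: in type $D$ with $\lambda_n>0$ we put $V^{[\lambda]}=V\ir\lambda\oplus V\ir{\lambda_1,\dots,\lambda_{n-1},-\lambda_n}$. Exponents in partitions denote repeated parts.

\subsection{Hochschild cohomology of isotropic Grassmannians}
Belmans and Smirnov proved that (co)minuscule and (co)adjoint varieties are Hochschild global, and found that $H^1(\IGr(3,V),\Lambda^2\CT)\simeq V^{[1^4]}$ for $n\geq4$, see \cite[Theorem~A, Proposition~D]{BS}. Fonarev then showed that no nonspecial $X$ is Hochschild global. His results \cite[Section~1.4]{F} are the closest to ours.
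\begin{itemize}
\item In the symplectic case $\HH^l(X)$ is global for $l<k$. For $j=\lfloor k/2\rfloor+1$ the group $H^{k-j}(X,\Lambda^j\CT)$ is $V^{[1^{k+1}]}$ if $k$ is odd, and $V^{[2,1^k]}$ if $k$ is even.
\item In the orthogonal case $\HH^l(X)$ is global for $l\leq k-2$, and $H^{k-2}(X,\Lambda^{k+2}\CT)$ contains $V\ir{2^{k+2}}$.
\end{itemize}
In the orthogonal case this leaves open the degrees $k-1\leq l<2k$. In the symplectic case Fonarev asks whether $H^{k-j}(X,\Lambda^j\CT)\simeq V^{[2j-k,1^k]}$ for all $\lfloor k/2\rfloor<j<k$, see \cite[Question~3.6]{F}.

\subsection{Main results}
We show that the classes found in~\cite{F} form the first step of a staircase.

\begin{definition}
An integer $0\leq a\leq m$ is \emph{admissible} if we are in the symplectic case or $a$ is even. For admissible $a$ put
\[
 c_a=\begin{cases}
 a\lfloor (k-a)/2\rfloor&\text{in the symplectic case},\\
 a(k-a)/2&\text{in the orthogonal case},
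 \end{cases}
 \qquad j_a=ak-c_a.
\]
For $a>0$, let $c_a^-$ be the maximum of $c_{a'}$ over admissible $a'<a$. We call $a$ a \emph{step} if $c_a>c_a^-$.
\end{definition}

Steps exist exactly when $X$ is nonspecial. The first step is $a=1$ in the symplectic case and $a=2$ in the orthogonal case.

\begin{theo}\label{thm:stair}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $H^i(X,\Lambda^j\CT)\neq0$, then $i\leq c_a$ and $i+j\geq ak$ for some admissible $a$.
\item If $a$ is a step, then $H^{c_a}(X,\Lambda^j\CT)\neq0$ for $j_a\leq j\leq j_a+m-a$.
\item For every $l\geq0$,
\[
 \max\{i\mid H^i(X,\Lambda^j\CT)\neq0,\ i+j\leq l\}
 =\max\{c_a\mid a\text{ admissible},\ ak\leq l\}.
\]
For $l<n$ the same holds with $i+j=l$ on the left.
\end{enumerate}
\end{theo}

Thus the largest degree in which $\Lambda^\bullet\CT$ has cohomology is $\max_a c_a$. When $m\geq k/2$, it is $k^2/8+O(k)$.

The second theorem computes the vertical edges of the staircase. Let $p_q(e)$ be the number of partitions of $e$ with at most $q$ parts.

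\begin{theo}\label{thm:edge}
Let $a$ be a step, and let $i+j=ak$ with $i>c_a^-$. Then $H^i(X,\Lambda^j\CT)=0$ unless $i=c_a-2e$ for an integer $e\geq0$. For such $i$ the following holds.
\begin{enumerate}[label=(\alph*)]
\item In the orthogonal case, and in the symplectic case with $k+a$ even,
\[
 H^i(X,\Lambda^j\CT)\simeq\big(V^{[a^{k+a}]}\big)^{\oplus p_{\lfloor a/2\rfloor}(e)}.
\]
\item In the symplectic case with $k+a$ odd,
\[
 H^i(X,\Lambda^j\CT)\simeq\bigoplus_{q=0}^{\lfloor a/2\rfloor}
 \big(V^{[(a+1)^{a-2q},\,a^{k+2q}]}\big)^{\oplus p_q(e)}.
\]
\end{enumerate}
\end{theo}

Applying both theorems to the first step, we get the optimal form of Fonarev's results.

\begin{cor}\label{cor:first}
Let $X$ be nonspecial.
\begin{enumerate}[label=(\alph*)]
\item In the symplectic case $\HH^l(X)$ is global for $l<k$, and
\[
 \HH^k(X)\simeq H^0(X,\Lambda^k\CT)\oplus
 \begin{cases}V^{[1^{k+1}]}&\text{if $k$ is odd},\\ V^{[2,1^k]}&\text{if $k$ is even}.\end{cases}
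\]
In particular, $H^{k-j}(X,\Lambda^j\CT)=0$ for $\lfloor k/2\rfloor+1<j<k$, so the answer to \cite[Question~3.6]{F} is negative for all $k\geq5$.
\item In the orthogonal case $\HH^l(X)$ is global for $l<2k$, and
\[
 \HH^{2k}(X)\simeq H^0(X,\Lambda^{2k}\CT)\oplus\big(V^{[2^{k+2}]}\big)^{\oplus\lfloor (k-1)/2\rfloor},
\]
with one copy of $V^{[2^{k+2}]}$ in each positive degree $i=k-2,k-4,\dots$.
\end{enumerate}
\end{cor}

\begin{example}
Let $X=\OGr(12,V)$ with $n\geq18$. The steps are $2,4,6$. The largest $i$ jumps to $10$, $16$, $18$ at $l=24$, $48$, $72$, and it never exceeds $18$. In $\HH^{48}(X)$ the summands with $i=16,14,12$ consist of one, one, and two copies of $V^{[4^{16}]}$, and those with $i=15,13,11$ vanish.
\end{example}

We do not compute the remaining groups under the staircase. In particular, we do not determine the largest $l$ for which $\HH^l(X)$ is not global.

\subsection{Bott vanishing}
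Let $\CO(1)$ be the Pl\"ucker line bundle, and let $d=\dim X$. Since $\Lambda^j\CT(s)\simeq\Omega^{d-j}\otimes\omega_X^{-1}(s)$, the groups above are instances of the cohomology of twisted forms. For Hermitian symmetric spaces such cohomology was studied by Snow \cite{S1,S2}. For the failure of Bott vanishing on other homogeneous varieties see \cite{B,BS,F}. Our method measures this failure for all twists from the anticanonical one on. For admissible $a$ and $s\geq0$, let $c_{a,s}$ be $a\lfloor(k-a-s)/2\rfloor$ in the symplectic case and $a(k-a-s)/2$ in the orthogonal case.

\begin{theo}\label{thm:twist}
For $s\geq0$, the largest $i$ such that $H^i(X,\Omega^p\otimes\omega_X^{-1}(s))\neq0$ for some $p$ equals $\max_a c_{a,s}$. In particular, for nonspecial $X$ the higher cohomology vanishes for all $p$ if and only if $s\geq k-2$.
\end{theo}

\subsection{Organization of the paper}
Section~\ref{s:tools} fixes notation and proves two vanishing lemmas. In Section~\ref{s:stair} we prove Theorems~\ref{thm:stair} and~\ref{thm:twist}. The papers \cite{BS,F} filter $\Lambda^j\CT$ by completely reducible bundles. We use a Koszul resolution instead, whose first page already has the shape of the staircase. In Section~\ref{s:edge} we prove Theorem~\ref{thm:edge} by reducing it to classical invariant theory. The two cases are treated together.

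\section{Computational tools}\label{s:tools}

\subsection{Bundles and weights}
Let $\CU\subset V\otimes\CO$ be the tautological bundle, so that $\CO(1)=\det\CU^*$. Put $\CQ=V/\CU$ and $\CW=\CU^\perp/\CU$. There is an exact sequence
\[
 0\to\CW\to\CQ\to\CU^*\to0.
\]
The structure group $\sfG_W$ of $\CW$ is symplectic or special orthogonal of rank $m$. Weights are written in the standard basis $\eps_1,\eps_2,\dots$, and $|\lambda|$ is the sum of the coordinates of $\lambda$. All weights of representations below have integer coordinates.

A dominant weight $\beta$ of $\sfG_W$ defines a bundle $\CW\ir\beta$. In type $D$ the last coordinate of $\beta$ may be negative. An element of $\mathsf O(V)$ of determinant $-1$ acts on $X$, preserves $\CU$, $\CQ$, $\CT$, and changes the sign of the last coordinate of highest weights. We use this symmetry to assume $\beta_m\geq0$ when convenient.

\subsection{Schur functor decompositions}
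Put $\sfA=S^2$, $\sfA'=\Lambda^2$ in the symplectic case, and $\sfA=\Lambda^2$, $\sfA'=S^2$ in the orthogonal case. Call a partition \emph{even} if its rows (symplectic case) or its columns (orthogonal case) have even length. We denote Schur functors by $\Sigma^\lambda$ and use the following standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} One has $S^t\sfA(E)=\bigoplus\Sigma^\nu E$, the sum over even $\nu$ with $|\nu|=2t$ \cite[Section~2.3]{W}.
\item\label{S2} One has $\Lambda^f\sfA(E)=\bigoplus\Sigma^\mu E$, the sum over $\mu$ with $|\mu|=2f$ such that $\mu_p=\mu^T_p+1$ (symplectic case) or $\mu_p=\mu_p^T-1$ (orthogonal case) whenever $\mu_p\geq p$ \cite[Proposition~2.3.9]{W}. Such $\mu$ satisfies $f\geq\sum_{\mu_p\geq p}(\mu_p-p)$. It has at most $f$ rows in the symplectic case and at most $f$ columns in the orthogonal case.
\item\label{S3} If $\CW\ir\beta\subset\Sigma^\nu\CW$, then $|\beta_p|\leq\nu_p$ for all $p$. If $\nu$ has at most $m$ rows, then $\CW\ir\nu$ occurs in $\Sigma^\nu\CW$ exactly once \cite[Section~2.6]{F}.
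\item\label{S4} Let $\nu''\subset\nu$ be even partitions with at most $\dim E$ rows and $|\nu|=|\nu''|+2$. In $S^\bullet\sfA(E)$ the multiplication $\Sigma^{\nu''}E\otimes\sfA(E)\to\Sigma^\nu E$ is nonzero \cite{A,AD}. Dually, the component $\Sigma^\nu E\to\Sigma^{\nu''}E\otimes\sfA(E)$ of the differential $\partial\colon S^t\sfA(E)\to S^{t-1}\sfA(E)\otimes\sfA(E)$ is nonzero.
\end{enumerate}

\subsection{Borel--Bott--Weil and vanishing}
Let $\alpha\in\ZZ^k$ be non-increasing, let $\rho$ be the half-sum of the positive roots of $\sfG$, and put $\chi=(\alpha,\beta)+\rho$. The Borel--Bott--Weil theorem \cite[Chapter~4]{W} says that $\Sigma^\alpha\CU^*\otimes\CW\ir\beta$ is acyclic if $\chi$ is orthogonal to a root. Otherwise write $\chi=\sigma(\lambda+\rho)$ with $\lambda$ dominant and $\sigma$ in the Weyl group, and let $\Phi$ be the set of positive roots $\theta$ with $(\chi,\theta)<0$. The cohomology is then $V\ir\lambda$, placed in degree $|\Phi|$, and
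\begin{equation}\label{eq:bbw}
 \sigma\lambda=(\alpha,\beta)+\sum_{\theta\in\Phi}\theta.
\end{equation}

\begin{definition}
For $s\geq0$, let $r_s(\beta)$ be the largest $r$ such that $|\beta_r|\geq k+s+r$, and $0$ if there is none. Put $r(\beta)=r_0(\beta)$.
\end{definition}

Let $\beta_m\geq0$ and $r=r_s(\beta)$. By the theorem, $\CW\ir\beta(s)$ is acyclic if $r<m$ and $\beta_{r+1}>r+s$. Otherwise its only cohomology is
\begin{equation}\label{eq:W}
 H^{rk}(X,\CW\ir\beta(s))=V\ir{\beta_1-k,\dots,\beta_r-k,\,(r+s)^k,\,\beta_{r+1},\dots,\beta_m}.
\end{equation}
The next two lemmas show that $r_s(\beta)$ still controls the cohomology after tensoring with Schur functors of $\CQ$.

\begin{lemma}\label{lm:upper}
For all $s,g\geq0$ one has $H^h(X,\CW\ir\beta\otimes\CQ^{\otimes g}(s))=0$ for $h>k\,r_s(\beta)$. The same holds for any Schur functor of $\CQ$ in place of $\CQ^{\otimes g}$.
\end{lemma}
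\begin{proof}
The complex $(\CU\to V\otimes\CO)^{\otimes g}$ is a left resolution of $\CQ^{\otimes g}$ by sums of bundles $\Sigma^\gamma\CU$ in homological degree $|\gamma|$. So it suffices to show that
\[
 H^h(X,\CW\ir\beta\otimes\Sigma^\gamma\CU(s))\neq0\quad\Longrightarrow\quad h-|\gamma|\leq k\,r_s(\beta).
\]
Apply~\eqref{eq:bbw} with $\alpha=(s-\gamma_k,\dots,s-\gamma_1)$, and put $\zeta=\sigma\lambda$. The weight $\zeta$ lies in the closure of the Weyl chamber of $\chi$. Hence $\zeta_1\geq\dots\geq\zeta_k$, and $(\zeta,\theta)\leq0$ for $\theta\in\Phi$. The set $\Phi$ contains no root of the Levi subgroup, so the first $k$ coordinates of each $\theta\in\Phi$ have positive sum. Let $h'$ be the number of roots $\eps_u+\eps_v\in\Phi$ with $u<v\leq k$. Summing the first $k$ coordinates in~\eqref{eq:bbw}, we get
\begin{equation}\label{eq:est}
 h-|\gamma|\leq\sum_{u=1}^k(\zeta_u-s)-h'.
\end{equation}
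Put $b=\zeta_1-s$. If $b\leq0$, we are done, so assume $b>0$.

Since $\zeta_1>0$, the set $\Phi$ contains neither $\eps_1$ nor $2\eps_1$, and for each $t$ it contains at most one of the roots $\eps_1\pm\eps_{k+t}$. It contains one of them exactly when $|\chi_{k+t}|>\chi_1$. Say this happens for $t=1,\dots,p$. Let $q$ be the number of $v$ with $1<v\leq k$ and $\eps_1+\eps_v\in\Phi$. The first coordinate of~\eqref{eq:bbw} reads $\zeta_1=\alpha_1+p+q$.

For each of these $q$ indices $v$ one has $\zeta_v\leq-\zeta_1<0$, and $\eps_u+\eps_v\in\Phi$ for all $u\leq k$, $u\neq v$. Thus $h'\geq q(k-q)$, and~\eqref{eq:est} gives
\[
 h-|\gamma|\leq(b-q)(k-q).
\]
If $b\leq q$, we are done. Otherwise $\alpha_1\leq s$ gives $p\geq b-q>0$, and $|\chi_{k+p}|>\chi_1$ gives
\[
 |\beta_{b-q}|\geq|\beta_p|\geq k+\alpha_1+p=k+s+(b-q).
\]
So $r_s(\beta)\geq b-q$, as required.
\end{proof}

\begin{lemma}\label{lm:lower}
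If $H^h(X,\CW\ir\beta\otimes\Lambda^f\sfA(\CQ))\neq0$, then $\lfloor h/k\rfloor+\lfloor f/k\rfloor\geq r(\beta)$.
\end{lemma}
\begin{proof}
Assume $\beta_m\geq0$, and put $r=r(\beta)$. As in \cite[Section~2.6]{F}, we pass to the variety $Y$ of flags $\CU\subset\CL$ with $\CL$ maximal isotropic. Put $\CR=(\CL/\CU)^*$. By the relative Borel--Weil theorem, the derived direct image of $\Sigma^\beta\CR$ on $X$ is $\CW\ir\beta$, provided in type $D$ that $\CL$ is taken in the appropriate family. Hence $H^h(Y,\Sigma^\beta\CR\otimes\Sigma^\mu\CQ)\neq0$ for some $\mu$ as in~\ref{S2}.

On $Y$ the bundle $\Sigma^\mu\CQ$ is filtered by the bundles $\Sigma^\delta\CR^*\otimes\Sigma^{\mu/\delta}(V/\CL)$ with $\delta\subset\mu$. Consider the projection which forgets $\CU$. Its fibers are $\Gr(k,n)$, and $V/\CL$ is pulled back from its base. By the Leray spectral sequence, for some $\delta\subset\mu$ some summand $\Sigma^{\beta'}\CR\subset\Sigma^\beta\CR\otimes\Sigma^\delta\CR^*$ has cohomology along the fibers in a degree at most $h$. By Bott's theorem for the weight $(0^k,\beta')$ of $\GL_n$, this degree equals $r'k$, where $r'=m$ or $\beta'_{r'+1}\leq r'$.

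If $r'\geq r$, we are done. Otherwise put $b=r-r'$. Since $\Sigma^\beta\CR\subset\Sigma^{\beta'}\CR\otimes\Sigma^\delta\CR$, Weyl's inequality for the Littlewood--Richardson rule gives $\beta_r\leq\beta'_{r'+1}+\delta_b$. Therefore $\mu_b\geq\delta_b\geq k+b$. By~\ref{S2}, $f\geq\sum_{p=1}^b(k+b-p)\geq bk$.
\end{proof}

\section{The staircase}\label{s:stair}

\subsection{Setup}
The Lie algebra of $\sfG$ is $\sfA(V)$, and the stabilizer of an isotropic subspace $U$ is $U\cdot V+\sfA(U^\perp)$. This gives exact sequences
\begin{equation}\label{eq:T}
 0\to\sfA(\CW)\to\sfA(\CQ)\to\CT\to0,\qquad
 0\to\CW\otimes\CU^*\to\CT\to\sfA(\CU^*)\to0.
\end{equation}
The first one yields the Koszul resolution
\[
 0\to S^j\sfA(\CW)\to S^{j-1}\sfA(\CW)\otimes\sfA(\CQ)\to\dots\to\Lambda^j\sfA(\CQ)\to\Lambda^j\CT\to0.
\]
For each $s\geq0$ we obtain a $\sfG$-equivariant spectral sequence
\begin{equation}\label{eq:ss}
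 E_1^{-t,h}=H^h\big(X,S^t\sfA(\CW)\otimes\Lambda^{j-t}\sfA(\CQ)(s)\big)\ \Longrightarrow\ H^{h-t}(X,\Lambda^j\CT(s)).
\end{equation}
Here $0\leq t\leq j$. The differential $d_r$ lowers $t$ by $r$ and raises the total degree $h-t$ by one. Put $j_{a,s}=ak-c_{a,s}$. This is $a\lceil(k+s+a)/2\rceil$ in the symplectic case and $a(k+s+a)/2$ in the orthogonal case, so it increases with $a$.

\subsection{Vanishing}
\begin{proposition}\label{pr:van}
Suppose that a summand $\CW\ir\beta\subset S^t\sfA(\CW)$ contributes nontrivially to $E_1^{-t,h}$. Let $a$ be the largest admissible integer with $a\leq r_s(\beta)$. Then
\[
 t\geq j_{a,s},\qquad h-t\leq c_{a,s}.
\]
If $s=0$, then also $h+j-t\geq ak$.
\end{proposition}
\begin{proof}
Put $r=r_s(\beta)$. By~\ref{S1} and~\ref{S3}, there is an even partition of size $2t$ whose first $r$ rows have length at least $k+s+r$. If $r=a$, this gives $t\geq j_{a,s}$. If $r=a+1$, we are in the orthogonal case, and the first $a+2$ rows have length at least $k+s+r$. Then $t\geq j_{a,s}+k$. In both cases $h\leq rk$ by Lemma~\ref{lm:upper}, so $h-t\leq ak-j_{a,s}$. The last claim follows from Lemma~\ref{lm:lower}.
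\end{proof}

This proves Theorem~\ref{thm:stair}(a).

\subsection{Non-vanishing}
For admissible $a>0$, let $\nu^0$ be the rectangle with $a$ rows of length $2j_{a,s}/a$. It is the smallest even partition with $r_s(\nu^0)=a$. By~\ref{S1} and~\ref{S3}, $\CW\ir{\nu^0}$ is a summand of $S^{j_{a,s}}\sfA(\CW)$. By~\eqref{eq:W}, $H^{ak}(X,\CW\ir{\nu^0}(s))\neq0$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
The upper bound is Proposition~\ref{pr:van}. If the maximum of $c_{a,s}$ is zero, it is attained by $H^0(X,\CO(s))$. Otherwise choose $a$ for which $c_{a,s}$ is maximal, and take $j=j_{a,s}$. The term $E_1^{-j,ak}$ is nonzero and has total degree $c_{a,s}$. No differential enters it because $t\leq j$. No differential leaves it because all terms of larger total degree vanish. For the last claim, note that for nonspecial $X$ some $c_{a,s}$ is positive exactly when $s\leq k-3$.
\end{proof}

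From now on $s=0$.

\begin{proof}[Proof of Theorem~\ref{thm:stair}(b)]
Write $j=j_a+e$ with $0\leq e\leq m-a$. Let $V\ir{\lambda^0}=H^{ak}(X,\CW\ir{\nu^0})$, so $\lambda^0$ has $k+a$ rows. Let $\lambda$ be obtained from $\lambda^0$ by adding $e$ boxes to the first row and $e$ boxes to the first column. It has at most $n$ rows, and $|\lambda|=2j$.

We first compute the multiplicity of $V\ir\lambda$ in $E_1^{-t,h}$. Put $f=j-t$, and let $\CW\ir\beta\subset\Sigma^\nu\CW\subset S^t\sfA(\CW)$. For $\mu$ as in~\ref{S2}, the Schur complex of $\CU\to V\otimes\CO$ resolves $\Sigma^\mu\CQ$ by summands of the bundles $\Sigma^\gamma\CU\otimes V^{\otimes(2f-|\gamma|)}$. Its term with $\gamma=0$ is $\Sigma^\mu V\otimes\CO$. Suppose that $\CW\ir\beta\otimes\Sigma^\gamma\CU$ has cohomology $V\ir{\lambda'}$. Comparing the sums of the absolute values of the coordinates of $\chi$ and $\lambda'+\rho$, we get $|\lambda'|\leq2t+|\gamma|$, with equality only if $\gamma=0$ and $\beta=\nu$. So all weights of $V\ir{\lambda'}\otimes V^{\otimes(2f-|\gamma|)}$ have coordinate sum at most $2j$, and equality requires $\gamma=0$ and $\beta=\nu$.

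The part of $V\ir{\lambda'}\otimes\Sigma^\mu V$ with maximal coordinate sum is the $\GL_n$-module $\Sigma^{\lambda'}\kk^n\otimes\Sigma^\mu\kk^n$. Therefore the multiplicity in question is the sum of Littlewood--Richardson coefficients
\[
 \sum_{\nu,\mu}c^\lambda_{\lambda'\mu}.
\]
Here $\mu$ is as in~\ref{S2}, and $\nu$ runs over the even partitions of $2t$ with at most $m$ rows such that $H^h(X,\CW\ir\nu)=V\ir{\lambda'}$ is nonzero.

The skew diagram $\lambda/\lambda^0$ is a disjoint union of a row and a column of length $e$. For $e>0$, take $\mu=(e+1,1^{e-1})$ in the symplectic case and $\mu=(e,1^e)$ in the orthogonal case. For $e=0$, take $\mu=0$. We see that $V\ir\lambda$ occurs in $E_1^{-j_a,ak}$. Differentials leaving this term land in terms with $t<j_a$ and total degree $c_a+1$. These vanish by Proposition~\ref{pr:van}, since $a$ is a step.

Differentials entering it come from terms with $t>j_a$ and $h-t=c_a-1$, so $h\geq ak$. Suppose that such a term contains $V\ir\lambda$. Then $\lambda'\subset\lambda$, so the rows of $\lambda'$ after the first $k+a$ have length at most one. By~\eqref{eq:W}, $h=ak$. Thus $t=j_a+1$, $f=e-1$, and $\nu$ is obtained from $\nu^0$ by adding two boxes. In the symplectic case, $\lambda'\subset\lambda$ forces them to lie in the first row. Then $\lambda/\lambda'$ contains a column of length $e$, and $\mu$ has at least $e$ rows. In the orthogonal case they must lie in the first column. Then $\lambda/\lambda'$ contains a row of length $e$, and $\mu$ has at least $e$ columns. Both contradict~\ref{S2}. Hence $V\ir\lambda$ occurs in $H^{c_a}(X,\Lambda^j\CT)$.
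\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}(c)]
Part (a) gives the upper bound. Let $a$ be the smallest integer realizing the maximum on the right. If $a>0$, it is a step, and (b) with $j=j_a$ gives equality. If moreover $l<n$, then $0\leq l-ak\leq m-a$, so we may take $j=l-c_a$ in (b). If $a=0$, we use that $\Lambda^j\CT$ is globally generated and nonzero for $j<n$.
\end{proof}

\section{Cohomology group \texorpdfstring{$\HH^{ak}(X)$}{HH(X)}}\label{s:edge}

\subsection{Setup}
Fix a step $a$, and let $i+j=ak$ with $i>c_a^-$. By Theorem~\ref{thm:stair}(a), we may assume $i\leq c_a$. We have $c_a-c_{a-1}\leq k$ in the symplectic case and $c_a-c_{a-2}=k-2a+2$ in the orthogonal case. Therefore
\begin{equation}\label{eq:small}
 0\leq j-j_a=c_a-i<k.
\end{equation}
Let $W$ be a fiber of $\CW$, and put $E=S^{j-1}\sfA(W)$ and $\CE=S^{j-1}\sfA(\CW)$. We identify maps of $\sfG_W$-modules with the associated maps of bundles. For a module $M$ over a reductive group, $M_\beta$ denotes its isotypic component of highest weight $\beta$. We write $\mult$ for the multiplication $W\otimes W\to\sfA(W)$.

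\begin{lemma}\label{lm:ker}
The group $H^i(X,\Lambda^j\CT)$ is the kernel of the map
\[
 d_1\colon H^{ak}(X,S^j\sfA(\CW))\to H^{ak}(X,\CE\otimes\sfA(\CQ))
\]
induced by the differential $\partial\colon S^j\sfA(W)\to E\otimes\sfA(W)$.
\end{lemma}
\begin{proof}
Suppose that $\CW\ir\beta$ contributes to $E_1^{-t,h}$ with $h-t\geq i$. Since $i>c_a^-$, Proposition~\ref{pr:van} gives $r(\beta)\geq a$ and $t\geq j_a$. By~\eqref{eq:small}, $j-t<k$, so Lemma~\ref{lm:lower} gives $h\geq ak=i+j$. Thus only $t=j$ occurs in total degree $i$, and only $t\geq j-1$ occurs in total degree $i+1$.
\end{proof}

Fix $\beta$ with $\beta_m\geq0$, $\beta_a\geq k+a$, and $\beta_{a+1}\leq a$ if $a<m$. Put
\[
 \lambda=(\beta_1-k,\dots,\beta_a-k,\,a^k,\,\beta_{a+1},\dots,\beta_m).
\]
By~\eqref{eq:W}, up to the symmetry in type $D$, these $\lambda$ are the only highest weights in the source of $d_1$. The multiplicity space of $V\ir\lambda$ there is $\Hom_{\sfG_W}(W\ir\beta,S^j\sfA(W))$. We call an element $\varphi$ of this space a \emph{cycle} if $d_1$ kills it. Our task is to find all cycles.

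\begin{lemma}\label{lm:crit}
Every nonzero cycle $\varphi$ satisfies one of the following two conditions. Conversely, a map satisfying one of them is a cycle.
\begin{enumerate}[label=(\roman*)]
\item One has $\beta_a=k+a$, and for some $g\colon W\ir{\beta-\eps_a}\to E\otimes W$ the map $\partial\varphi$ is the composition
\[
 W\ir\beta\hookrightarrow W\ir{\beta-\eps_a}\otimes W\xrightarrow{g\otimes1}E\otimes W\otimes W\xrightarrow{1\otimes\mult}E\otimes\sfA(W).
\]
\item We are in the symplectic case, $\beta_a=k+a+1$, and $\partial\varphi$ takes values in $E_{\beta-2\eps_a}\otimes\sfA(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In cases (i) and (ii) the map $\CW\ir\beta\to\CE\otimes\sfA(\CQ)$ factors through a sum of bundles $\CW\ir{\beta'}\otimes\CQ$ or $\CW\ir{\beta'}\otimes\sfA(\CQ)$ with $r(\beta')<a$. It induces zero on $H^{ak}$ by Lemma~\ref{lm:upper}.

Now let $\varphi\neq0$ be a cycle. The nonzero map $\partial\varphi$ defines a copy of $V\ir\lambda$ in $H^{ak}(X,\CE\otimes\sfA(\CW))$. By~\eqref{eq:T}, this copy comes from $H^{ak-1}(X,\CE\otimes\CT)$.

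Let us find the bundles $\Sigma^\alpha\CU^*\otimes\CW\ir{\beta'}$, with $\alpha$ a partition, for which $H^{ak-1}$ is $V\ir\lambda$. For such a bundle $\chi$ is a permutation of $\lambda+\rho$. Let $h_t$ be the number of $u\leq k$ with $\chi_u<\chi_{k+t}$. Then $k\geq h_1\geq h_2\geq\cdots$ and $\sum h_t=ak-1$. If exactly $a'$ of the $h_t$ are positive, then $0\leq\alpha_k=\lambda_{k+a'}-a'$, so $a'\leq a$. Hence $(h_t)=(k^{a-1},k-1)$, and~\eqref{eq:bbw} gives
\[
 \alpha=(b,0,\dots,0),\qquad\beta'=\beta-b\eps_a,\qquad\text{where }b=\beta_a-k-a+1.
\]
By the second sequence in~\eqref{eq:T}, either $b=1$, or $b=2$ and we are in the symplectic case.

If $b=2$, then only the summands of $\CE$ isomorphic to $\CW\ir{\beta-2\eps_a}$ contribute $V\ir\lambda$ to $H^{ak-1}(X,\CE\otimes\CT)$. This gives (ii).

If $b=1$, then the $\lambda$-isotypic part of $H^{ak-1}(X,\CE\otimes\CT)$ is the image of
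\[
 \Hom_{\sfG_W}(W\ir{\beta'},E\otimes W)\otimes H^{ak-1}(X,\CW\ir{\beta'}\otimes\CU^*).
\]
Each $g\colon W\ir{\beta'}\to E\otimes W$, followed by multiplication, defines a morphism of short exact sequences
\[
 \CW\ir{\beta'}\otimes(\CW\to\CQ\to\CU^*)\ \longrightarrow\ \CE\otimes(\sfA(\CW)\to\sfA(\CQ)\to\CT).
\]
The module $W\ir\beta$ occurs exactly once in $W\ir{\beta'}\otimes W$. So (i) follows from the naturality of connecting homomorphisms.
\end{proof}

\subsection{Invariants}
Let $K\subset W$ be the isotropic subspace spanned by vectors $w_1,\dots,w_a$ of weights $\eps_1,\dots,\eps_a$. Its stabilizer in $\sfG_W$ has unipotent radical $\sfN$ and Levi subgroup $\GL(K)\times\sfG'$. A $\sfG_W$-map from $W\ir\beta$ to a module $M$ is the same as a map $(W\ir\beta)^\sfN\to M^\sfN$ equivariant for the Levi subgroup. The subspace $(W\ir\beta)^\sfN$ is the part of $W\ir\beta$ of maximal degree for the center of $\GL(K)$. We restrict $\varphi$ to this subspace and keep the notation.

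Case (ii) is easy. For degree reasons $\partial\varphi$ takes values in $E\otimes\sfA(K)$, so $\varphi$ takes values in $S^j\sfA(K)$. By~\ref{S1}, $\beta$ is even with $a$ rows, and $\varphi$ is unique up to a scalar. By~\ref{S4}, condition (ii) holds exactly when $\beta-2\eps_p$ is not dominant for any $p<a$. So case (ii) gives a one-dimensional space of cycles when
\begin{equation}\label{eq:caseii}
 k+a\text{ is odd},\qquad\beta=((k+a+1)^a),\qquad j=j_a,
\end{equation}
and nothing otherwise.

From now on $\beta_a=k+a$. If $\varphi$ is a cycle, then for degree reasons the first map in (i) sends $(W\ir\beta)^\sfN$ into $(W\ir{\beta-\eps_a})^\sfN\otimes K$. Hence $\partial\varphi$ takes values in $E\otimes(K\cdot W)$, where $K\cdot W=\mult(K\otimes W)$. It follows that $\varphi$ takes values in $S^j(K\cdot W)^\sfN$.

The ring $S^\bullet(K\cdot W)$ is the ring of functions on the space of tuples $(v_1,\dots,v_a)\in W^a$ for which the matrix $x_{pq}=\omega(v_p,w_q)$ is symmetric (symplectic case) or skew-symmetric (orthogonal case). The functions $x_{pq}$ span $\sfA(K)$. The quadratic functions $y_{pq}=\omega(v_p,v_q)$ span a copy of $\sfA'(K)$. All of them are invariant under $\sfN$ and $\sfG'$. Since $a$ is admissible, $\det x\neq0$.

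\begin{lemma}\label{lm:inv}
The ring of $\sfN$-invariants in $S^\bullet(K\cdot W)[1/\det x]$ is
\[
 R=R_0\otimes S^\bullet\sfA'(K),\qquad R_0=S^\bullet\sfA(K)[1/\det x],
\]
where the second factor is generated by the $y_{pq}$.
\end{lemma}
\begin{proof}
Let $x$ be invertible. Subtracting from the $v_p$ suitable vectors of $K$, which depend only on $x$ and $y$, we obtain a basis of an isotropic complement to $K^\perp$. This basis is determined by the complement and by $x$. The group $\sfN$ fixes $K$ pointwise and acts simply transitively on such complements. Hence the locus $\det x\neq0$ is the product of $\sfN$ and the space of all pairs $(x,y)$ with $x$ invertible.
\end{proof}

In particular, nonzero cycles exist only if $\beta_p=0$ for $p>a$. We assume this and regard $\beta$ as a weight of $\GL(K)$, so that cycles are $\GL(K)$-maps $\Sigma^\beta K\to R$. The partial differentials of such a map take values in $R\otimes K\otimes K$:
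\[
 \partial_x\varphi\colon\Sigma^\beta K\to R\otimes\sfA(K),\qquad
 \partial_y\varphi\colon\Sigma^\beta K\to R\otimes\sfA'(K).
\]
Call a $\GL(K)$-map $\Sigma^\beta K\to M\otimes K$ \emph{pure} if it takes values in $M_{\beta-\eps_a}\otimes K$. For $\partial_y\varphi$ we apply this with $M=R\otimes K$.

\begin{lemma}\label{lm:cond}
Every cycle $\varphi$ satisfies the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The map $\partial_y\varphi$ is pure.
\item\label{C2} The map $\partial_x\varphi$ takes values in the sum of the spaces $R_{\beta''}\otimes\sfA(K)$ with $\beta''_a<\beta_a$.
\end{enumerate}
Conversely, if $\varphi$ takes values in polynomials in $x$ and $y$ of degree $j$, where $\deg y=2$, and satisfies \ref{C1} and \ref{C2}, then it is a cycle.
\end{lemma}
\begin{proof}
Put $S=S^\bullet\sfA(W)[1/\det x]$. Let $\xi\colon R\otimes K\to S\otimes W$ be the $R$-linear map $w_p\mapsto v_p$, where $v_p$ is regarded as a function with values in $W$. It is equivariant for the Levi subgroup, and its image is $\sfN$-invariant. After rescaling $\xi$ by a nonzero constant, the chain rule reads
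\begin{equation}\label{eq:chain}
 \partial\varphi=(1\otimes\mult)\big(\partial_x\varphi+(\xi\otimes1)\partial_y\varphi\big).
\end{equation}

Let $\varphi$ be a cycle. By Lemma~\ref{lm:crit}(i), $\partial\varphi=(1\otimes\mult)G$ for a pure map $G\colon\Sigma^\beta K\to(S\otimes W)\otimes K$. The kernel of $\mult$ on $W\otimes K$ is $\sfA'(K)$. Therefore
\[
 G-(\xi\otimes1)\partial_y\varphi=\partial_x\varphi+J,
\]
where $J$ takes values in $S\otimes\sfA'(K)$. Reduce the factor $W$ modulo $K$. The right-hand side vanishes, and $\xi$ remains injective because $x$ is invertible. This proves~\ref{C1}. It follows that $\partial_x\varphi+J$ is a pure map to $(S\otimes K)\otimes K$. By Pieri's rule, it involves only the components of $S$ of highest weights $\beta-\eps_a-\eps_p$. Projecting to $S\otimes\sfA(K)$, we get~\ref{C2}.

For the converse, both summands in~\eqref{eq:chain} extend to $\sfG_W$-maps $W\ir\beta\to E\otimes\sfA(W)$. By~\ref{C2}, the first takes values in the sum of the spaces $E_{\beta''}\otimes\sfA(W)$ with $r(\beta'')<a$. By~\ref{C1}, the second is a composition as in Lemma~\ref{lm:crit}(i). So both induce zero maps to $H^{ak}(X,\CE\otimes\sfA(\CQ))$ by Lemma~\ref{lm:upper}.
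\end{proof}

\subsection{Cycles}
By~\ref{S1}, $R=\bigoplus\Sigma^\nu K\otimes\Sigma^\gamma K$, where each pair $(\nu,\gamma)$ of the following kind occurs once. In the symplectic case, $\nu\in\ZZ^a$ is dominant with even coordinates, and $\gamma$ is a partition with even columns. In the orthogonal case, $\nu\in\ZZ^a$ is dominant with $\nu_1=\nu_2$, $\nu_3=\nu_4$, and so on, and $\gamma$ has even rows. We consider maps $\varphi\colon\Sigma^\beta K\to R$ of degree $j$. Only the summands with $|\nu|/2+|\gamma|=j$ and $|\nu|+|\gamma|=|\beta|$ are involved, so
\begin{equation}\label{eq:d}
 |\gamma|=D:=2j-|\beta|.
\end{equation}
Put $\gamma^*=(-\gamma_a,\dots,-\gamma_1)$, and let $b<a$ be the number of $p$ with $\beta_p>\beta_a$.

\begin{lemma}\label{lm:C1}
A map $\varphi$ satisfies~\ref{C1} if and only if each of its nonzero components $\Sigma^\beta K\to\Sigma^\nu K\otimes\Sigma^\gamma K$ has $\nu=\beta+\gamma^*$, and $\gamma$ has at most $a-b$ rows. Such a component is unique up to a scalar, and it is polynomial in $x$ and $y$.
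\end{lemma}
\begin{proof}
We use the standard computation with contents and Jucys--Murphy elements. For a dominant $\nu\in\ZZ^a$ put $\ct(\nu)=\frac12\sum_p\nu_p(\nu_p+1-2p)$. In terms of matrix units, the operator $\Omega=\sum_{p,q}e_{pq}\otimes e_{qp}$ acts on $\Sigma^\beta K\subset\Sigma^\nu K\otimes\Sigma^\gamma K$ by $\ct(\beta)-\ct(\nu)-\ct(\gamma)$. In particular, on $\Sigma^\beta K\subset\Sigma^{\beta-\eps_p}K\otimes K$ it acts by $\beta_p-p$, and these numbers are distinct.

Regard $\varphi$ as a map to $R_0\otimes K^{\otimes D}$. Let $\Omega_u$ be the operator $\Omega$ between the $u$-th factor $K$ and the product of all the other factors, including $R_0$. For $D>0$, condition~\ref{C1} says that $\Omega_D\varphi=(\beta_a-a)\varphi$. The permutations preserving the partition of the $D$ factors into consecutive pairs act on $\varphi$ by signs, and they permute the factors transitively. So $\Omega_u\varphi=(\beta_a-a)\varphi$ for all $u$.

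The sum of the $\Omega_u$ is the operator $\Omega$ on $R_0\otimes(K^{\otimes D})$ plus twice the sum of all transpositions. The sum of all transpositions acts on $\Sigma^\gamma K$ by $\ct(\gamma)$. Hence for every nonzero component of $\varphi$,
\[
 \ct(\beta)-\ct(\nu)+\ct(\gamma)=|\gamma|(\beta_a-a).
\]
A direct expansion gives $\ct(\beta)-\ct(\beta+\gamma^*)+\ct(\gamma)=\sum_p\gamma_{a+1-p}(\beta_p-a)$. Subtracting, we obtain
\[
 \big(\ct(\beta+\gamma^*)-\ct(\nu)\big)+\sum_p\gamma_{a+1-p}(\beta_p-\beta_a)=0.
\]
Now $\Sigma^\nu K\subset\Sigma^\beta K\otimes\Sigma^{\gamma^*}K$. Among the summands of this product, the Cartan component $\Sigma^{\beta+\gamma^*}K$ is the unique one with maximal Casimir eigenvalue, and it has multiplicity one. So both terms above are nonnegative, and both vanish. This gives the stated conditions and the uniqueness.

Let us check that $\nu$ is then a partition. If $\gamma\neq0$, then $\gamma_1=\gamma_2$. In the symplectic case this holds because $\gamma$ has even columns, and in the orthogonal case because $\nu_{a-1}=\nu_a$. By~\eqref{eq:small} and~\eqref{eq:d},
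\[
 2\gamma_1\leq D<2j_a+2k-a(k+a)\leq2k+a.
\]
Thus $\nu_a=k+a-\gamma_1>0$.

Conversely, for such a component $\nu_p=\beta_p$ for $p\leq b$. Every summand $\Sigma^{\beta-\eps_p}K$ of $\Sigma^\nu K\otimes K^{\otimes(D-1)}$ satisfies $\beta-\eps_p\supset\nu$, so $p>b$. Dominance then forces $p=a$, which is~\ref{C1}.
\end{proof}

\begin{lemma}\label{lm:C2}
Let $\varphi\neq0$ satisfy~\ref{C1}. Let $\theta=2\eps_p$ with $p\leq b$ in the symplectic case, and let $\theta=\eps_{b-1}+\eps_b$ with $b>0$ even in the orthogonal case. If $\beta''=\beta-\theta$ is dominant, then $\varphi$ does not satisfy~\ref{C2}.
\end{lemma}
\begin{proof}
Since $\partial_x$ preserves $\gamma$, we may assume that $\varphi$ has a single component. It corresponds to the Cartan projection $\pi\colon\Sigma^\beta K\otimes\Sigma^{\gamma^*}K\to\Sigma^\nu K$. The weight $\nu''=\nu-\theta=\beta''+\gamma^*$ is an even partition. By~\ref{S4}, $\partial_x$ induces a nonzero map $\tau\colon\sfA(K)^*\otimes\Sigma^\nu K\to\Sigma^{\nu''}K$.

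By Pieri's rule, $\sfA(K)^*\otimes\Sigma^\beta K$ has a highest weight vector $u$ of weight $\beta''$. Let $v\in\Sigma^{\gamma^*}K$ be a highest weight vector. Cartan multiplication has no zero divisors, so $(1\otimes\pi)(u\otimes v)$ is a nonzero highest weight vector of weight $\nu''$ in $\sfA(K)^*\otimes\Sigma^\nu K$. This module is multiplicity free, so $\tau$ does not kill that vector. Therefore the contraction of $\partial_x\varphi$ with $u$ is nonzero. This means that $\partial_x\varphi$ has a nonzero component in $R_{\beta''}\otimes\sfA(K)$, while $\beta''_a=\beta_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\varphi$ be a nonzero cycle with $\beta_a=k+a$. Consider one of its components $(\nu,\gamma)$. By Lemma~\ref{lm:C1}, $\nu=\beta+\gamma^*$ is an even partition, and $\nu_p=\beta_p$ for $p\leq b$.

In the orthogonal case, suppose that $b>0$. Then $\nu_b>\nu_{b+1}$, so $b$ is even and $\beta-\eps_{b-1}-\eps_b$ is dominant. This contradicts Lemma~\ref{lm:C2}. Hence $b=0$.

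In the symplectic case, the numbers $\beta_1,\dots,\beta_b$ are even, and Lemma~\ref{lm:C2} gives $\beta_p-\beta_{p+1}\leq1$ for $p\leq b$. So if $b>0$, then $\beta_1=\dots=\beta_b=k+a+1$ and $k+a$ is odd.

The parity conditions on $\nu$ and $\gamma$ now leave the following possibilities, where $e_1\geq\dots\geq e_q\geq0$ are integers.
\begin{enumerate}[label=(\alph*)]
\item In the orthogonal case, and in the symplectic case with $k+a$ even, $q=\lfloor a/2\rfloor$ and
\[
 \beta=((k+a)^a),\qquad\gamma=(2e_1,2e_1,\dots,2e_q,2e_q).
\]
\item In the symplectic case with $k+a$ odd, $2q=a-b>0$ and
\[
 \beta=((k+a+1)^{a-2q},(k+a)^{2q}),\qquad\gamma=(2e_1+1,2e_1+1,\dots,2e_q+1,2e_q+1).
\]
\end{enumerate}
In both cases~\eqref{eq:d} becomes $j=j_a+2(e_1+\dots+e_q)$, that is, $i=c_a-2(e_1+\dots+e_q)$.

Conversely, each pair $(\beta,\gamma)$ on this list with the given value of $j$ defines a map $\varphi$ as in Lemma~\ref{lm:C1}. It is polynomial and satisfies~\ref{C1}. It also satisfies~\ref{C2}. Indeed, if $\Sigma^\beta K\subset\Sigma^{\beta''}K\otimes\sfA(K)$, then $\beta/\beta''$ consists of two boxes. If $\beta$ is a rectangle, one of them lies in row $a$. Otherwise we are in case (b), where the two boxes form a horizontal strip, and again one of them lies in row $a$. So these maps are cycles by Lemma~\ref{lm:cond}. They are linearly independent for distinct $\gamma$.

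Thus, for each listed $\beta$, the space of cycles has dimension $p_q(e)$ if $i=c_a-2e$, and it is zero if $c_a-i$ is odd. The cycles~\eqref{eq:caseii} supply the term $q=0$ in case (b). It remains to pass from $\beta$ to $\lambda$, to use the symmetry in type $D$, and to apply Lemma~\ref{lm:ker}.
\end{proof}

\begin{thebibliography}{9}
\bibitem{A} S.~Abeasis, \emph{Gli ideali $GL(V)$-invarianti in $S(S^2V)$}, Rend. Mat. (6) \textbf{13} (1980), 235--262.
\bibitem{AD} S.~Abeasis and A.~Del Fra, \emph{Young diagrams and ideals of Pfaffians}, Adv. Math. \textbf{35} (1980), 158--178.
\bibitem{B} P.~Belmans, \emph{Failure of Bott vanishing for (co)adjoint partial flag varieties}, arXiv:2506.09811.
\bibitem{BS} P.~Belmans and M.~Smirnov, \emph{Hochschild cohomology of generalised Grassmannians}, Doc. Math. \textbf{28} (2023), 11--53.
\bibitem{F} A.~Fonarev, \emph{Hochschild cohomology of isotropic Grassmannians}, arXiv:2506.09727.
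\bibitem{S1} D.~Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. \textbf{276} (1986), 159--176.
\bibitem{S2} D.~Snow, \emph{Vanishing theorems on compact Hermitian symmetric spaces}, Math. Z. \textbf{198} (1988), 1--20.
\bibitem{W} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
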